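\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\sfV}{\mathsf{V}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Nup}{N^{\uparrow}_{T}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\spn}{span}

\title{A Short Proof of the Rate Formula\\ for Denoising Flows on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Denoising a flow on a rooted tree contains bounded isotonic regression and estimation over a simplex as special cases. Wang recently determined its minimax risk on every tree: at budget $V$ and noise level $\sigma$ the risk has order $\min\{V^2H_T,\ \sigma^2k_0\}$, where $H_T$ is the diameter and $k_0$ is computed from ancestor covering numbers. That proof rests on two multiscale constructions, a cover built by random sampling and a code with overlapping blocks. We give a short, self-contained proof of the full formula, with explicit constants, in which one greedy partition of the tree replaces both. For the upper bound, the mass of each piece is moved to a single net point inside the piece. For the lower bound, the pieces supply disjoint paths at a single scale. In both halves the errors to be added occupy disjoint sets of coordinates.
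\end{abstract}

\noindent\emph{MSC subject classifications.} Primary 62G05, 62C20.\\
\emph{Keywords.} Flow polytope, minimax risk, ancestor net, tree partition, model selection.

\section{Introduction}\label{sec:intro}

A bounded monotone sequence and a point of a simplex are two standard objects to recover from Gaussian noise. Their minimax risks behave differently: the first grows like the cube root of the length \citep{zhang}, the second like the square root of the logarithm of the dimension \citep{dj}.

\citet{cl} placed both problems in the family of \emph{tree flows}. A quantity is injected at the root of a tree, each vertex forwards part of its inflow to its children and absorbs the rest, and all inflows are observed with noise. Paths give monotone sequences and stars give simplices. Chatterjee and Lafferty treated shallow trees and bundles of long paths. \citet{wang} then found a formula for the minimax rate that holds for every tree, budget and noise level. The formula is short, but its proof works across many scales at once, and much of the effort goes into controlling the overlap between root paths.

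This paper proves the formula by an argument in which that overlap never has to be estimated.

\subsection{Our Results}\label{sec:results}

We keep the notation of \citet{wang}. The tree $T$ has a vertex set $\sfV$ of size $n$, root $o$, graph distance $d_T$ and diameter $H_T$. The relation $v\preceq u$ means that $v$ is an \emph{ancestor} of $u$, that is, a vertex of the path from $o$ to $u$, endpoints included. Let $p_u\in\bbR^{\sfV}$ be the indicator of this path. The flows with budget $V>0$ form the \emph{flow polytope}
\[
\mathcal F_V(T):=V\conv\{p_u:u\in\sfV\}.
\]
The data are $Y=\mu+\sigma Z$, where $\mu\in\mathcal F_V(T)$, $\sigma>0$ and $Z\sim N(0,I_n)$. With $\|\cdot\|$ the Euclidean norm, the minimax risk over all measurable estimators is
\[
R^*=R^*_T(V,\sigma):=\inf_{\widehat\mu}\ \sup_{\mu\in\mathcal F_V(T)}\E_\mu\|\widehat\mu(Y)-\mu\|^2 .
\]

A set of vertices is an \emph{ancestor $r$-net} if it contains, for each vertex $u$, an ancestor of $u$ within distance $r$. Let $\Nup(r)$ be the least size of such a set. For integers $k\ge1$ the \emph{truncated ancestor profile} is
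\begin{equation}\label{eq:profile}
\alpha_k:=\sup_{r>0}\ r\min\Bigl\{k,\ \Bigl[\log\frac{\Nup(r)}{k}\Bigr]_+\Bigr\},
\qquad \delta_k:=\frac{\alpha_k}{k}.
\end{equation}
Given constants $A_0,C_\star>0$, the \emph{crossing index} is
\begin{equation}\label{eq:crossing}
k_0:=\min\bigl\{k\ge1:\ V^2\delta_k\le A_0\sigma^2k\ \text{ or }\ k>n/C_\star\bigr\}.
\end{equation}

Theorem~\ref{thm:rate}, proved in Section~\ref{sec:rate}, is the main theorem of \citet[Theorem~1]{wang}: up to universal constants,
\[
R^*\asymp\min\{V^2H_T,\ \sigma^2k_0\}
\]
for every finite rooted tree and all $V,\sigma>0$. Wang takes $A_0=144$ and $C_\star=e^2$; our proof allows any fixed positive pair. The theorem follows in a few lines from the inequalities
\begin{equation}\label{eq:both}
\tfrac1{336}\min\{V^2\delta_k,\ \sigma^2k\}\ \le\ R^*\ \le\ 36V^2\delta_k+448\sigma^2k ,
\end{equation}
which we prove for every $k\ge1$, with no restriction in terms of $n$.

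Our subject is the rate formula alone. The estimator below is an exhaustive search, and we do not reprove Wang's further results on entropy, efficient computation, adaptation or least squares.

\subsection{Technical Overview}\label{sec:overview}

Both halves of \eqref{eq:both} use the same operation: keep cutting off a deepest ``heavy'' subtree. The resulting pieces are heavy, except possibly the one at the root, and their branches are light (Lemma~\ref{lem:peel}). Only the meaning of heavy changes.

For the upper bound, a set is heavy when its mass times its height exceeds roughly $\alpha_k/k$. Since the branches of a piece are light, its mass can be moved to its top at small cost. But the top is an arbitrary vertex, which is expensive to name. The natural remedy, moving \emph{up} to a net point, makes the errors of different pieces overlap. We move \emph{down} instead. An ancestor net meets every sufficiently long descending path, and a heavy piece contains such a path, so a net point is available inside the piece. The errors then have disjoint supports. A piece of mass about $j/k$ uses a net of size at most $ke^j$, so the total description length is $O(k)$. This one step replaces the nested dyadic cells, the stopped refinement, the sampling of exits and the rounding in Wang's cover.

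For the lower bound, heavy means tall, and the pieces give at least $\Nup(r)-1$ disjoint descending paths of length greater than $r$. We choose $r$ so that $\Nup(2r)$ is much smaller than $\Nup(r)$. By pigeonhole the paths then fall into groups whose diameter is comparable to the length of one path. In each group we hide one atom of mass, and we count the loss only on the paths of that group. This replaces the passage from covers to packings, the multiscale code, its mass allocation and the Gram-matrix form of Fano's inequality.

Section~\ref{sec:tools} prepares the tree geometry and Section~\ref{sec:rate} proves the theorem. Two standard Gaussian lemmas are proved in Appendix~\ref{app:gauss}, so no outside result is needed.

\subsection{Related Work}\label{sec:related}

The closest work is \citet{wang}, which contains the only earlier proof that we know. The profile and the formula are due to Wang, and we retain several ideas from that paper: subspaces spanned by net points under a budget on their total cost, the generating function that counts them, the greedy construction of nets, a prior with independent groups sharing the mass, and the comparison of $k_0$ with $k_0-1$. Wang's cover also serves a fast algorithm, which accounts for part of its length. What is new here is the collapse to interior net points (Lemma~\ref{lem:collapse}) and the reduction of the lower bound to disjoint paths at one scale (Lemma~\ref{lem:groups}).

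Ancestor nets appear as order nets in the work of \citet{lla,llb} on summation operators on trees. Their second paper, which develops a method of \citet{lifshits}, approximates each signal by a member of an exponentially large family, chosen through heavy and light cells in a refining sequence of partitions. The principle that a set of mass $j/k$ can pay for a net point of level $j$ is already there.

Partitions that balance mass against length go back to \citet{bs}. \citet{solomyak} extended them to metric graphs, using pieces whose branches at a distinguished point are small. Cutting heavy subtrees from the bottom up is a classical algorithmic device \citep{km}, and we claim no novelty for Lemma~\ref{lem:peel}.

On the statistical side, extracting a local packing from covering numbers at two scales is an idea of \citet{yb}. We apply it to the tree rather than to the polytope. Local entropy characterizes the minimax rate on all bounded convex sets \citep{neykov}, but we do not use this. Lemma~\ref{lem:ls} is an elementary case of Gaussian model selection \citep{bm}, and Lemma~\ref{lem:test} is a $\chi^2$ form of Fano's inequality; see \citet{guntuboyina} for such bounds.

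\section{The Polytope, the Profile, and the Partition}\label{sec:tools}

\subsection{The Flow Polytope}

The depth of a vertex $u$ is $d_T(o,u)$, and $h_T$ is the largest depth, so $h_T\le H_T\le 2h_T$. For $a\preceq b$ define the \emph{segment} $(a,b]:=\{v:a\prec v\preceq b\}$. Then
\begin{equation}\label{eq:segment}
p_b-p_a=\ind_{(a,b]},\qquad \|p_b-p_a\|^2=d_T(a,b).
\end{equation}
For nonnegative weights $\lambda_u$ write $\lambda(S):=\sum_{u\in S}\lambda_u$. If $a$ is an ancestor of every vertex of $S$, within distance $\rho$ of each, the triangle inequality gives
\begin{equation}\label{eq:move}
\Bigl\|\sum_{u\in S}\lambda_u(p_u-p_a)\Bigr\|^2\le\lambda(S)^2\rho .
\end{equation}
In particular the constant estimator $Vp_o$ has risk at most $V^2h_T$. The estimator $Y$ has risk $\sigma^2n$, so
\begin{equation}\label{eq:trivial}
R^*\le\min\{V^2H_T,\ \sigma^2n\}.
\end{equation}

\subsection{The Ancestor Profile}

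Every ancestor net contains $o$. The root alone is an $r$-net exactly when $r\ge h_T$, so $\Nup(r)=1$ for $r\ge h_T$ and $\Nup(r)\ge2$ for $r<h_T$. Hence $\alpha_k$ is finite, and
\begin{equation}\label{eq:deltaone}
\delta_1\ge h_T\log2\ge H_T/3 .
\end{equation}
The next lemma contains everything else that we use about the profile.

\begin{lemma}[Choice of scales]\label{lem:scales}
Let $k\ge1$ be an integer and let $\alpha>0$.
\begin{enumerate}
\item If $\alpha>\alpha_k$, then $\Nup(\alpha/j)\le ke^j$ for $j=1,\dots,k$.
\item If $\alpha<\alpha_k$, there is a real $m\in(0,k)$ such that $r:=\alpha/m$ satisfies
\begin{equation}\label{eq:gap}
\Nup(r)>ke^m,\qquad \Nup(2r)\le ke^{m/2}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At $r=\alpha/j$ the minimum in \eqref{eq:profile} is at most $j\alpha_k/\alpha<j\le k$. It therefore equals its second entry, and $\log(\Nup(r)/k)<j$.

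(2) At some radius $r$ the expression in \eqref{eq:profile} exceeds $\alpha$. For $m=\alpha/r$ this says that $m<k$ and $\Nup(\alpha/m)>ke^m$. The last inequality fails for all small $m$, since then $\Nup(\alpha/m)=1$. Halve $m$ for as long as the inequality is preserved. The final value satisfies \eqref{eq:gap}.
\end{proof}

\subsection{The Greedy Partition}

A \emph{cluster} is a nonempty connected set of vertices. A cluster $C$ has a unique vertex of least depth, its \emph{top} $t_C$. The top is an ancestor of every $u\in C$, and $C$ contains the path from $t_C$ to $u$. The number of \emph{levels} of $C$ is
\[
\ell(C):=1+\max_{u\in C}d_T(t_C,u).
\]
The \emph{branches} of $C$ are the connected components of $C\setminus\{t_C\}$. They are clusters whose tops are children of $t_C$.

\begin{lemma}[Peeling]\label{lem:peel}
Suppose each cluster is declared heavy or light, by any rule. Then $\sfV$ can be partitioned into clusters, called pieces, so that every piece not containing $o$ is heavy and every branch of every piece is light.
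\end{lemma}

\begin{proof}
Start with $S=\sfV$ and write $S_v:=\{u\in S:v\preceq u\}$ for $v\in S$. While some $S_v$ with $v\ne o$ is heavy, take a deepest such $v$, make $S_v$ a piece, and delete it from $S$. The branches of this piece are the sets $S_c$ for the children $c\in S$ of $v$, which are light by the choice of $v$. What remains of $S$ is again a cluster containing $o$. When the process stops, all branches of $S$ are light, and $S$ is the last piece.
\end{proof}

\section{The Rate Formula}\label{sec:rate}

\begin{theorem}[Rate formula; \citealp{wang}]\label{thm:rate}
Fix $A_0,C_\star>0$ in \eqref{eq:crossing}. For every finite rooted tree $T$ and all $V,\sigma>0$,
\[
c_1\min\{V^2H_T,\ \sigma^2k_0\}\ \le\ R^*_T(V,\sigma)\ \le\ c_2\min\{V^2H_T,\ \sigma^2k_0\},
\]
where $c_1=\min\{1,A_0\}/1008$ and $c_2=\max\{36A_0+448,\ C_\star\}$.
\end{theorem}

Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two halves of \eqref{eq:both}, and Section~\ref{sec:cross} deduces the theorem.

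\subsection{The Subspace Upper Bound}\label{sec:upper}

Fix an integer $k\ge1$ and a number $\alpha>\alpha_k$. For $j=1,\dots,k$ choose an ancestor $(\alpha/j)$-net $R_j$ with $|R_j|\le ke^j$, as Lemma~\ref{lem:scales}(1) allows. The nets need not be nested. Give each vertex $b$ of $R:=\bigcup_jR_j$ the \emph{cost} $\omega(b):=\min\{j:b\in R_j\}$. Call $B\subseteq R$ \emph{admissible} if $\sum_{b\in B}\omega(b)\le5k$, and put
\[
E_B:=\spn\{p_b:b\in B\}.
\]
These subspaces do not depend on the signal. Each admissible set has at most $5k$ elements, and the number of admissible sets is at most
\begin{equation}\label{eq:count}
\sum_{B\subseteq R}e^{10k-2\sum_{b\in B}\omega(b)}
=e^{10k}\prod_{b\in R}\bigl(1+e^{-2\omega(b)}\bigr)
\le\exp\Bigl(10k+\sum_{j\ge1}ke^{j}e^{-2j}\Bigr)\le e^{11k}.
\end{equation}

\begin{lemma}[Interior collapse]\label{lem:collapse}
For every $\mu\in\mathcal F_V(T)$ there are an admissible $B$ and a vector $\nu\in E_B$ with $\|\mu-\nu\|^2\le2V^2\alpha/k$.
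\end{lemma}

\begin{proof}
By scaling, assume $V=1$, so that $\mu=\sum_u\lambda_up_u$ for a probability vector $\lambda$. Give each cluster the weight
\[
w(C):=\max\{1,\lceil k\lambda(C)\rceil\}\in\{1,\dots,k\},
\qquad\text{so that}\qquad \lambda(C)\le w(C)/k .
\]
Call $C$ heavy if $\ell(C)\,w(C)>\alpha$, and take the partition of Lemma~\ref{lem:peel}.

\emph{Representatives.} Each piece $C$ contains a vertex $b_C$ with
\begin{equation}\label{eq:rep}
b_C\in R_{w(C)},\qquad d_T(t_C,b_C)\le\alpha/w(C).
\end{equation}
For the piece containing the root, take $b_C=o$. Any other piece is heavy, so it contains a vertex $u$ at distance exactly $\lfloor\alpha/w(C)\rfloor$ below $t_C$. The net $R_{w(C)}$ contains an ancestor of $u$ within that distance. This ancestor lies on the path from $t_C$ to $u$, and we take it as $b_C$. Now set
\[
B:=\{b_C:C\text{ a piece}\},\qquad \nu:=\sum_C\lambda(C)\,p_{b_C}\in E_B .
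\]

\emph{Cost.} The pieces of weight $1$ have distinct representatives in $R_1$, so there are at most $ek$ of them. Any other piece has $k\lambda(C)>1$ and hence $w(C)\le2k\lambda(C)$. Therefore
\[
\sum_{b\in B}\omega(b)\le\sum_Cw(C)\le ek+2k\le5k,
\]
and $B$ is admissible.

\emph{Error.} We have $\mu-\nu=\sum_C(\xi_C-\eta_C)$, where
\[
\xi_C:=\sum_{u\in C}\lambda_u(p_u-p_{t_C}),\qquad
\eta_C:=\lambda(C)\,(p_{b_C}-p_{t_C}).
\]
By \eqref{eq:segment}, both vectors are nonnegative and supported in $C$. The pieces are disjoint, so
\[
\|\mu-\nu\|^2=\sum_C\|\xi_C-\eta_C\|^2\le\sum_C\bigl(\|\xi_C\|^2+\|\eta_C\|^2\bigr).
\]
By \eqref{eq:rep}, $\|\eta_C\|^2\le\lambda(C)^2\alpha/w(C)\le\lambda(C)\,\alpha/k$. The terms of $\xi_C$ that come from a branch $C'$ are supported in $C'$, and every vertex of $C'$ is within distance $\ell(C')$ of $t_C$. Since the branches are disjoint and light, \eqref{eq:move} gives
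\[
\|\xi_C\|^2\le\sum_{C'}\lambda(C')^2\,\ell(C')
\le\sum_{C'}\lambda(C')\,\frac{w(C')\,\ell(C')}{k}
\le\lambda(C)\,\frac{\alpha}{k}.
\]
The masses $\lambda(C)$ sum to one, so $\|\mu-\nu\|^2\le2\alpha/k$.
\end{proof}

The estimator is least squares over the admissible subspaces. Its risk is controlled by the following standard fact, proved in Appendix~\ref{app:gauss}.

\begin{lemma}[Least squares over subspaces]\label{lem:ls}
Let $\mathcal U\subseteq\bbR^n$ be a union of at most $M$ linear subspaces, each of dimension at most $d$. Let $\widehat\mu$ be a point of $\mathcal U$ nearest to $Y=\mu+\sigma Z$, with ties resolved by a fixed order of the subspaces. Then for all $\mu\in\bbR^n$ and $\nu\in\mathcal U$,
\[
\E\|\widehat\mu-\mu\|^2\le18\|\mu-\nu\|^2+16\sigma^2(2\log M+d+1).
\]
\end{lemma}

\begin{proposition}[Upper bound]\label{prop:upper}
For every integer $k\ge1$, $\ R^*\le36V^2\delta_k+448\sigma^2k$.
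\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:ls} to the union of the admissible $E_B$, with $d=5k$, with $\log M\le11k$ by \eqref{eq:count}, and with $\nu$ from Lemma~\ref{lem:collapse}. This gives $R^*\le36V^2\alpha/k+16\sigma^2(22k+6k)$. Let $\alpha\downarrow\alpha_k$.
\end{proof}

\subsection{The Single-Scale Lower Bound}\label{sec:lower}

We first turn the gap \eqref{eq:gap} into $k$ sets of hypotheses. Each set has small diameter and is well separated on coordinates reserved for it. Write $\|\cdot\|_J$ for the Euclidean norm of the restriction to a coordinate set $J$.

\begin{lemma}[Groups at one scale]\label{lem:groups}
Suppose \eqref{eq:gap} holds for an integer $k\ge1$ and reals $m,r>0$. Put $L:=\lfloor r\rfloor+1$ and $D:=\lfloor e^{m/2}\rfloor\ge1$. There are pairwise disjoint sets $J_1,\dots,J_k\subseteq\sfV$, sets $U_1,\dots,U_k$ of $D+1$ vertices each, and vertices $c_g\in U_g$, such that for every $g$ and all $u,u'\in U_g$,
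\begin{equation}\label{eq:groups}
\|p_u-p_{c_g}\|^2\le3L,
\qquad\qquad
\|p_u-p_{u'}\|_{J_g}^2\ge L\quad\text{if }u\ne u'.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Disjoint segments.} Apply Lemma~\ref{lem:peel}, calling $C$ heavy if $\ell(C)\ge L$. Branches have at most $L-1$ levels, so each vertex is within distance $L-1\le r$ of the top of its piece. The tops thus form an ancestor $r$-net, and there are at least $\Nup(r)$ pieces. Every piece that avoids the root is heavy, so it contains a segment $(a,b]$ of $L$ vertices, with $a$ the parent of its top. We obtain at least $\Nup(r)-1$ pairwise disjoint segments of $L$ vertices.

\emph{Pigeonhole.} Take a minimum ancestor $2r$-net, and assign each segment $(a,b]$ to a net point $c\preceq a$ with $d_T(c,a)\le2r$. Divide the segments assigned to each net point into groups of exactly $D$, discarding at most $D-1$ of them. With $x:=e^{m/2}\ge D$, \eqref{eq:gap} gives
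\[
\Nup(r)-(D-1)\Nup(2r)>kx^2-(x-1)kx=kx\ge kD .
\]
Both ends are integers, so at least $\Nup(r)-1-(D-1)\Nup(2r)\ge kD$ segments are kept. Select $k$ of the groups. For the $g$th, let $J_g$ be the union of its segments and $c_g$ its net point, and let $U_g$ consist of $c_g$ and the lower endpoints $b$ of its $D$ segments. The sets $J_g$ are disjoint.

\emph{Distances.} For a segment $(a,b]$ of the group, $d_T(c_g,b)\le2r+L\le3L$, which is the first inequality of \eqref{eq:groups}. On this segment $p_b=1$, while $p_{c_g}=0$ because $c_g\preceq a$. This gives the second inequality for pairs that include $c_g$. For the other pairs, let $(a,b]$ and $(a',b']$ be two segments of the group, named so that $\depth(a')\le\depth(a)$. A vertex of $(a,b]$ is deeper than $a'$, so if it were an ancestor of $b'$ it would lie in $(a',b']$, contradicting disjointness. Hence $p_b-p_{b'}=1$ on all $L$ vertices of $(a,b]$.
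\end{proof}

The testing bound we need is valid even for two hypotheses, so the case $D=1$ requires no separate treatment. It too is proved in Appendix~\ref{app:gauss}.

\begin{lemma}[Testing]\label{lem:test}
Let $D\ge1$, and let $\theta_0,\dots,\theta_D\in\bbR^n$ satisfy $\|\theta_i-\theta_0\|^2\le\frac12\sigma^2\log(D+1)$ for all $i$. If $i$ is uniform on $\{0,\dots,D\}$ and $Y=\theta_i+\sigma Z$, then every rule for guessing $i$ from $Y$ errs with probability at least $1/7$.
\end{lemma}

\begin{proposition}[Lower bound]\label{prop:lower}
For every integer $k\ge1$, $\ R^*\ge\frac1{336}\min\{V^2\delta_k,\ \sigma^2k\}$.
\end{proposition}

\begin{proof}
We may assume $\alpha_k>0$. Fix $0<\alpha<\alpha_k$, take $m\in(0,k)$ and $r=\alpha/m$ from Lemma~\ref{lem:scales}(2), and apply Lemma~\ref{lem:groups}. We use the first $s:=\min\{k,\lceil k/m\rceil\}$ groups. Since $k/m>1$ we have $s\le2k/m$, and $\log(D+1)\ge\max\{\log2,\ m/2\}$. Together with $L>r$, these give
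\begin{equation}\label{eq:s}
\frac Ls\ge\frac{\alpha}{2k},\qquad s\log(D+1)\ge\frac k2 .
\end{equation}

\emph{The prior.} Draw $u_g$ uniformly from $U_g$, independently for $g=1,\dots,s$. Define $\tau>0$ and the random signal $\mu$ by
\[
\tau^2:=\min\Bigl\{\frac{V^2}{s^2},\ \frac{\sigma^2\log(D+1)}{6L}\Bigr\},
\qquad
\mu:=(V-s\tau)\,p_o+\tau\sum_{g=1}^sp_{u_g}.
\]
Since $s\tau\le V$, this signal always lies in $\mathcal F_V(T)$.

\emph{One group.} Fix an estimator $\widehat\mu$ and an index $g$, and condition on all labels other than $u_g$. Then $\mu$ is uniform over the $D+1$ points $y+\tau p_u$, $u\in U_g$, where $y$ is a fixed vector. By \eqref{eq:groups}, each of them is within squared distance $3L\tau^2\le\frac12\sigma^2\log(D+1)$ of $y+\tau p_{c_g}$. Guess $u_g$ by choosing the point nearest to $\widehat\mu$ in $\|\cdot\|_{J_g}$. By Lemma~\ref{lem:test}, the guess is wrong with probability at least $1/7$. The points are $\tau\sqrt L$-separated in $\|\cdot\|_{J_g}$, so a wrong guess implies $\|\widehat\mu-\mu\|_{J_g}\ge\tau\sqrt L/2$. Averaging over the other labels,
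\[
\E\|\widehat\mu-\mu\|_{J_g}^2\ge\tau^2L/28 .
\]

\emph{Summation.} The sets $J_g$ are disjoint, and the worst-case risk is at least the average risk under the prior. Hence, by \eqref{eq:s},
\[
R^*\ge\frac{s\tau^2L}{28}
=\frac1{28}\min\Bigl\{\frac{V^2L}{s},\ \frac{\sigma^2s\log(D+1)}6\Bigr\}
\ge\frac1{28}\min\Bigl\{\frac{V^2\alpha}{2k},\ \frac{\sigma^2k}{12}\Bigr\}.
\]
Let $\alpha\uparrow\alpha_k$.
\end{proof}

\subsection{The Crossing}\label{sec:cross}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
\emph{Upper bound.} By \eqref{eq:trivial}, $R^*\le V^2H_T$. At $k_0$ one of the two conditions in \eqref{eq:crossing} holds. If it is the first, Proposition~\ref{prop:upper} gives $R^*\le(36A_0+448)\sigma^2k_0$. If it is the second, $R^*\le\sigma^2n\le C_\star\sigma^2k_0$.

\emph{Lower bound.} If $k_0\ge2$, then $k:=k_0-1\ge k_0/2$ satisfies $V^2\delta_k>A_0\sigma^2k$, and Proposition~\ref{prop:lower} gives $R^*\ge\min\{1,A_0\}\,\sigma^2k_0/672$. If $k_0=1$, the same proposition at $k=1$ and \eqref{eq:deltaone} give $R^*\ge\min\{V^2H_T,\ \sigma^2k_0\}/1008$.
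\end{proof}

The same two propositions express the rate with no diameter term and no auxiliary constants.

\begin{corollary}[Max--min form]\label{cor:maxmin}
Let $\Phi:=\max_{k\ge1}\min\{V^2\delta_k,\ \sigma^2k\}$. Then $\Phi/336\le R^*\le968\,\Phi$.
\end{corollary}

\begin{proof}
The maximum exists because $\delta_k=0$ for $k\ge n$, and the lower bound is Proposition~\ref{prop:lower}. Let $k$ be the least index with $V^2\delta_k\le\sigma^2k$. If $k\ge2$, then $\Phi\ge\sigma^2(k-1)\ge\sigma^2k/2$, while Proposition~\ref{prop:upper} gives $R^*\le484\sigma^2k$. If $k=1$, then $\Phi\ge V^2\delta_1\ge R^*/3$ by \eqref{eq:deltaone} and \eqref{eq:trivial}.
\end{proof}

\appendix
\section{The Two Gaussian Lemmas}\label{app:gauss}

\begin{proof}[Proof of Lemma~\ref{lem:ls}]
Let $W$ be the largest norm of the orthogonal projection of $Z$ onto $E+\bbR\nu$, as $E$ ranges over the given subspaces. The vector $\widehat\mu-\nu$ lies in one of these enlarged spaces. Expanding $\|Y-\widehat\mu\|^2\le\|Y-\nu\|^2$ therefore gives
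\[
\|\widehat\mu-\nu\|^2\le2\langle Y-\nu,\ \widehat\mu-\nu\rangle
\le2\bigl(\|\mu-\nu\|+\sigma W\bigr)\|\widehat\mu-\nu\|.
\]
Thus $\|\widehat\mu-\mu\|\le3\|\mu-\nu\|+2\sigma W$, and $\|\widehat\mu-\mu\|^2\le18\|\mu-\nu\|^2+8\sigma^2W^2$. A $\chi^2$ variable $X$ with $q$ degrees of freedom has $\E e^{X/4}=2^{q/2}$, so $\E e^{W^2/4}\le M2^{(d+1)/2}$. Jensen's inequality yields $\E W^2\le4\log M+2(d+1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Put $M:=D+1$ and $P_i:=N(\theta_i,\sigma^2I_n)$, and let $A_i$ be the event that the rule returns $i$. The likelihood ratios satisfy
\[
\int\Bigl(\frac{dP_i}{dP_0}\Bigr)^2dP_0=e^{\|\theta_i-\theta_0\|^2/\sigma^2}\le M^{1/2}.
\]
The events $A_i$ are disjoint, so two applications of the Cauchy--Schwarz inequality bound the probability of success by
\[
\frac1M\sum_iP_i(A_i)\le\frac{M^{1/4}}M\sum_iP_0(A_i)^{1/2}\le M^{-1/4}\le2^{-1/4}<\frac67 .\qedhere
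\]
\end{proof}

\end{document}
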